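\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

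\title{Automorphisms of the Calkin algebra and non-invertible extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah has shown that every automorphism of the Calkin algebra fixes the invertible elements of $\Ext(A)$, for every separable \cstar-algebra $A$. Higson asked whether the non-invertible elements are fixed as well. We prove two results in ZFC. First, every automorphism fixes every extension up to homotopy. Second, an automorphism that preserves the atomic masa fixes every extension up to unitary equivalence. We also classify the latter automorphisms: modulo inner ones, they are exactly those given by coherent families of diagonal unitaries, and they form a real vector space. Higson's question in full generality remains open.
\end{abstract}

\maketitle

\section{Introduction}

Brown, Douglas, and Fillmore \cite{BDF} asked whether the Calkin algebra $\cQ$ has outer automorphisms, and whether an automorphism can reverse the Fredholm index. The first question is independent of ZFC, by the work of Phillips and Weaver \cite{PW} and of Farah \cite{F11}. Farah recently answered the second in the negative \cite{F26}, using property (T). He deduced that, for every separable \cstar-algebra $A$, the group $\Aut(\cQ)$ acts trivially on the invertible elements of the semigroup $\Ext(A)$.

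That deduction goes through KK-theory, and it gives no information about extensions without a completely positive lift. A question of Higson, recorded in \cite{F26}, asks whether ZFC proves that $\Aut(\cQ)$ acts trivially on all of $\Ext(A)$. Equivalently, is every automorphism of $\cQ$ implemented by a unitary on each separable subalgebra?

We do not settle this question in full. We prove two theorems toward it, each of which applies to all extensions of all separable unital \cstar-algebras.

In Section 3 we show that the answer is positive up to homotopy: \emph{for every automorphism $\Phi$ and every extension $\tau$, the extensions $\Phi\circ\tau$ and $\tau$ are homotopic} (Theorem \ref{homotopy}). This reaches classes that \cite{F26} does not, since there are extensions that are not even homotopic to an invertible one \cite{MT,Sh}. We use the partial trace estimates of \cite[Section 1]{F26}, which develop ideas from \cite{Wa,F22}; see also \cite{FS}. The additional step is to link representations of comparable dimension, so that the partial traces form a path of lifts of $\Phi$.

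In Section 4 we show that the answer is positive, with no homotopy, for \emph{every automorphism that carries some nonzero corner of the atomic masa to an algebra with a commutative lift} (Theorem \ref{main}). Farah \cite[Section 1]{F11} and Coskey and Farah \cite{CF} constructed automorphisms from coherent families of diagonal unitaries, and these fix the atomic masa. We prove the converse, and thereby compute the stabilizer of the masa modulo inner automorphisms.

The following conventions are in force throughout. We write $H=\ell^2(\N)$, with standard basis $(\delta_k)_{k\geq0}$, matrix units $e_{kl}$, and unilateral shift $S$. We write $\cK$ for the compact operators and $\cQ=\cB(H)/\cK$. The class of an operator $x$ modulo the compacts is denoted by $q(x)$ or $\dot x$, also when $x$ acts between different Hilbert spaces. Two operators \emph{essentially commute} if their commutator is compact. We identify $\ell^\infty$ with the diagonal operators and call $\cD:=q(\ell^\infty)$ the \emph{atomic masa}.

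An automorphism $\Phi$ is \emph{inner on} a set $X\subseteq\cQ$ if it agrees on $X$ with $\Ad u$ for some unitary $u\in\cQ$. An \emph{inner perturbation} of $\Phi$ is an automorphism of the form $\Ad u\circ\Phi$.

\section{Preliminaries}

An \emph{extension} of a separable unital \cstar-algebra $A$ is a unital injective $*$-homomorphism $\tau:A\to\cQ$. Two extensions are \emph{equivalent} if they are conjugate by a unitary of $\cQ$. The equivalence classes form a semigroup $\Ext(A)$, denoted $\Ext_{\mathrm w}(A)$ in \cite{F26}, on which $\Aut(\cQ)$ acts by composition. A class is invertible exactly when it has a completely positive lift.

\begin{df}
Put $I:=C([0,1],\cK)$. Two extensions $\tau_0,\tau_1$ of $A$ are \emph{homotopic} if there is a unital $*$-homomorphism $A\to M(I)/I$ whose evaluations at $0$ and $1$ are equivalent to $\tau_0$ and $\tau_1$.
\end{df}

Recall that $M(I)$ consists of the bounded, strictly continuous functions from $[0,1]$ to $\cB(H)$.

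\begin{fact}[{\cite[Theorems A and B]{F26}}]\label{farah}
Every automorphism of $\cQ$ preserves the Fredholm index and fixes every invertible element of $\Ext(A)$, for every separable unital $A$.
\end{fact}

In Section 4 we need three results concerning the atomic masa. An automorphism of the Boolean algebra $\mathcal P(\N)/\mathrm{Fin}$ is \emph{trivial} if it is induced by a bijection between cofinite subsets of $\N$. Let $\cT$ be the group of trivial automorphisms, and let $\cT_0$ be the subgroup induced by permutations of $\N$. Thus $\cT_0$ is the symmetric group of $\N$ modulo the finitary permutations. It is perfect and $\cT/\cT_0\cong\Z$, so it is the commutator subgroup of $\cT$.

\begin{facts}\label{masa}
\
\begin{enumerate}
\item (Johnson and Parrott \cite{JP}) $\cD$ is maximal abelian in $\cQ$.
\item (Veli\v ckovi\'c \cite{Ve}) An automorphism of $\mathcal P(\N)/\mathrm{Fin}$ with a Borel lifting $\mathcal P(\N)\to\mathcal P(\N)$ is trivial.
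\item (Alperin, Covington, and Macpherson \cite{ACM}) Every automorphism of the group $\cT_0$ is conjugation by an element of $\cT$.
\end{enumerate}
\end{facts}

By (1), a unitary of $\cQ$ that commutes with $\cD$ lifts to a diagonal unitary.

We next recall the construction from \cite{F11,CF}. By a \emph{partition} we mean a partition $E=(E_n)$ of $\N$ into consecutive nonempty finite intervals. Set
$$\cB[E]:=\prod_n\cB(\ell^2(E_n))\subseteq\cB(H).$$
Let $E^{\mathrm{ev}}$ and $E^{\mathrm{odd}}$ be the partitions with intervals $E_{2n}\cup E_{2n+1}$ and $E_{2n-1}\cup E_{2n}$ respectively, where $E_{-1}=\emptyset$. Then
$$\cF[E]:=\cB[E^{\mathrm{ev}}]+\cB[E^{\mathrm{odd}}]$$
is the space of operators that are block tridiagonal with respect to $E$.

Write $E\preceq E'$ if, for all large $n$, the set $E_n\cup E_{n+1}$ is contained in some $E'_m\cup E'_{m+1}$. This is a directed preorder, and $E\preceq E'$ implies $q(\cF[E])\subseteq q(\cF[E'])$. The partition $E^0$ into singletons satisfies $E^0\preceq E$ for all $E$.

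\begin{fact}[{\cite[Section 1]{F11}}]\label{strat}
Every separable subset of $\cQ$ is contained in $q(\cF[E])$ for some partition $E$.
\end{fact}

Finally, we will often replace an automorphism by its restriction to a corner.

\begin{lemma}\label{corner}
Suppose that $\Phi\in\Aut(\cQ)$ and that $v,w\in\cQ$ are isometries with $\Phi(vv^*)=ww^*$. Then $x\mapsto w^*\Phi(vxv^*)w$ is an inner perturbation of $\Phi$.
\end{lemma}

\begin{proof}
The element $u:=w^*\Phi(v)$ is unitary, and the map in question is $\Ad u\circ\Phi$.
\end{proof}

\section{Arbitrary automorphisms, up to homotopy}

Let $\Gamma:=\mathrm{SL}_3(\Z)$. By property (T) (see \cite{BHV}), there are a finite set $\Sigma\subseteq\Gamma$ and $\kappa>0$ such that, for every vector $\zeta$ in every unitary representation of $\Gamma$,
\begin{equation}\label{T}
\|\zeta-P\zeta\|\leq\kappa^{-1}\max_{g\in\Sigma}\|g\cdot\zeta-\zeta\|,
\end{equation}
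where $P$ is the projection onto the invariant vectors.

Let $\pi_0$ be the trivial representation on $L_0=\mathbb C$. For $j\geq1$, let $\pi_j$ be the representation on the space $L_j$ of functions of mean zero on the projective plane over $\mathbb F_p$, where $p$ is the $j$th prime. The action on the plane is doubly transitive, so $\pi_j$ is irreducible. Its dimension is $d_j=p^2+p$. By Bertrand's postulate, with $d_0=1$, we have
$$d_j<d_{j+1}\leq6d_j\qquad(j\geq0).$$

Put $L:=\bigoplus_jL_j$ and $\pi:=\bigoplus_j\pi_j$, and let $p_j$ be the projection onto $L_j$. Fix an isometry $s\in\cB(L)$ with $sL_j\subseteq L_{j+1}$ for all $j$, and set
$$C:=\mathrm C^*(\pi(\Gamma),s,\cK(L)).$$
For $\eta\in L$, define $R_\eta:H\to H\otimes L$ by $R_\eta\xi=\xi\otimes\eta$. For $X\in\cB(H\otimes L)$, put
$$\mathbb E_j(X):=\frac1{d_j}\sum_\eta R_\eta^*XR_\eta\in\cB(H),$$
where $\eta$ runs over an orthonormal basis of $L_j$. We write $R$ for the isometry $R_\eta$ with $\eta=1\in L_0$, so that $\mathbb E_0(X)=R^*XR$.

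\begin{lemma}\label{slices}
Suppose that $X,Y\in\cB(H\otimes L)$ essentially commute with $1\otimes C$. Then:
\begin{enumerate}
\item $\mathbb E_j(X)-\mathbb E_0(X)$ is compact for every $j$;
\item if $X$ is compact, then $\|\mathbb E_j(X)\|\to0$;
\item $\|\mathbb E_j(YX)-\mathbb E_j(Y)\mathbb E_j(X)\|\to0$;
\item $\|\mathbb E_{j+1}(X)-\mathbb E_j(X)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $\eta$, we have $R_\eta=(1\otimes e)R$ for a rank one operator $e$ with $e^*e=p_0$. Since $X$ essentially commutes with $1\otimes e$, the operator $R_\eta^*XR_\eta-R^*XR$ is compact. This gives (1). For (2), note that $1\otimes p_j\to0$ strongly, so $\|Z(1\otimes p_j)\|\to0$ for every compact $Z$.

Let $\mathcal H_j$ be the space of operators $T:L_j\to H\otimes L$, with the Hilbert norm $\|T\|_2^2=d_j^{-1}\Tr(T^*T)$. The algebra $\cB(H\otimes L)$ acts on $\mathcal H_j$ by left multiplication, and $\Gamma$ acts by $g\cdot T=(1\otimes\pi(g))T\pi_j(g)^*$. Define an isometry $T_j:H\to\mathcal H_j$ by $(T_j\xi)\eta=\xi\otimes\eta$. Then $T_j^*XT_j=\mathbb E_j(X)$. By Schur's lemma, the range of $T_j$ is the space of $\Gamma$-invariant vectors. Moreover,
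$$g\cdot(XT_j\xi)-XT_j\xi=[1\otimes\pi(g),X](T_j\xi)\pi_j(g)^*.$$
Hence \eqref{T} gives
\begin{equation}\label{inter}
\|XT_j-T_j\mathbb E_j(X)\|\leq\kappa^{-1}\max_{g\in\Sigma}\big\|[1\otimes\pi(g),X](1\otimes p_j)\big\|\longrightarrow0.
\end{equation}
Multiplying on the left by $T_j^*Y$ yields (3).

For (4), let $s_j:L_j\to L_{j+1}$ be the restriction of $s$. The map $T\mapsto Ts_j$ from $\mathcal H_{j+1}$ to $\mathcal H_j$ has norm at most $(d_{j+1}/d_j)^{1/2}\leq\sqrt6$, and $(T_{j+1}\xi)s_j=(1\otimes s)T_j\xi$. Write $\approx$ for equality in $\mathcal H_j$ up to an error that tends to $0$ as $j\to\infty$, uniformly for $\|\xi\|\leq1$. By \eqref{inter} and the compactness of $[X,1\otimes s]$,
\begin{align*}
(1\otimes s)T_j\mathbb E_{j+1}(X)\xi&=\big(T_{j+1}\mathbb E_{j+1}(X)\xi\big)s_j\approx(XT_{j+1}\xi)s_j\\
&=X(1\otimes s)T_j\xi\approx(1\otimes s)XT_j\xi\approx(1\otimes s)T_j\mathbb E_j(X)\xi.
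\end{align*}
As $(1\otimes s)T_j$ is an isometry, (4) follows.
\end{proof}

For a family of maps $\theta_t:D\to\cB(H)$ on a unital \cstar-algebra $D$, the \emph{defects} are the following functions of $t$, where $a,b\in D$ and $\lambda\in\mathbb C$:
\begin{gather*}
\theta_t(ab)-\theta_t(a)\theta_t(b),\qquad\theta_t(\lambda a+b)-\lambda\theta_t(a)-\theta_t(b),\\
\theta_t(a^*)-\theta_t(a)^*,\qquad\theta_t(1)-1.
\end{gather*}

\begin{prop}\label{lift}
Let $\Phi\in\Aut(\cQ)$, and let $D\subseteq\cB(H)$ be a separable unital \cstar-subalgebra. There are an inner perturbation $\Phi_0$ of $\Phi$ and maps $\theta_t:D\to\cB(H)$, for $t\in[0,\infty)$, such that:
\begin{enumerate}
\item $t\mapsto\theta_t(a)$ is bounded and norm continuous for each $a\in D$;
\item $q(\theta_t(a))=\Phi_0(\dot a)$ for all $a$ and $t$;
\item all defects belong to $C_0([0,\infty),\cK)$.
\end{enumerate}
\end{prop}

\begin{proof}
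Use a unitary $H\otimes L\cong H$ to regard $\Phi$ as an automorphism of the Calkin algebra of $H\otimes L$. The extension $c\mapsto q(1\otimes c)$ of $C$ lifts to a representation. By Fact \ref{farah}, after an inner perturbation we may assume that $\Phi$ fixes $q(1\otimes C)$ pointwise. In particular, it fixes $q(RR^*)=q(1\otimes p_0)$. By Lemma \ref{corner},
$$\Phi_0(\dot a):=\dot R^*\Phi(q(RaR^*))\dot R=\dot R^*\Phi(q(a\otimes1))\dot R$$
defines an inner perturbation of the original automorphism.

For each $a\in D$, choose a lift $X_a$ of $\Phi(q(a\otimes1))$. It essentially commutes with $1\otimes C$. Put $\theta_j(a):=\mathbb E_j(X_a)$ for $j\in\N$, and interpolate linearly between consecutive integers. Then (1) is clear, and (2) follows from Lemma \ref{slices}(1). By (2), the defects take values in $\cK$. The assignment $a\mapsto X_a$ is a unital $*$-homomorphism modulo the compacts, so parts (2)--(4) of Lemma \ref{slices} show that the defects vanish at infinity.
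\end{proof}

\begin{thm}\label{homotopy}
Let $\Phi$ be an automorphism of $\cQ$, and let $\tau$ be an extension of a separable unital \cstar-algebra $A$. Then $\Phi\circ\tau$ is homotopic to $\tau$. The homotopy may be chosen so that its evaluation at every point other than the final one is equivalent to $\Phi\circ\tau$.
\end{thm}

\begin{proof}
Let $D$ be generated by $q^{-1}(\tau(A))$ and $S$. Take $\Phi_0$ and $(\theta_t)$ from Proposition \ref{lift}. The maps $\theta_t$ induce a $*$-homomorphism into the quotient of $C_b([0,\infty),\cB(H))$ by $C_0([0,\infty),\cB(H))$, whence
\begin{equation}\label{contr}
\limsup_{t\to\infty}\|\theta_t(a)\|\leq\|a\|\qquad(a\in D).
\end{equation}

By Fact \ref{farah}, each $\theta_t(S)$ has index $-1$. Since $\theta_t(S)^*\theta_t(S)\to1$, there is $t_0$ such that the operators
$$S_t:=\theta_t(S)|\theta_t(S)|^{-1}\qquad(t\geq t_0)$$
form a norm continuous path of isometries with one-dimensional cokernel, and $\|S_t-\theta_t(S)\|\to0$. Choose a continuous path of unit vectors $\xi_t\in\ker S_t^*$. For each $t\geq t_0$, the vectors $\xi_{k,t}:=S_t^k\xi_t$ are orthonormal.

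We claim that there is a norm continuous path of unitaries $(u_t)_{t\geq0}$ such that $u_t\xi_{k,t}=\delta_k$ whenever $t\geq t_0+k+1$. Put $u_t=1$ for $t\leq t_0$, and suppose that the path has been defined up to $t_0+n$. The unitary group is a fibre bundle over the space of orthonormal $n$-frames. We may therefore continue the path over $[t_0+n,t_0+n+1]$ so that $u_t\xi_{k,t}=\delta_k$ for $k<n$. The unitaries fixing $\delta_0,\dots,\delta_{n-1}$ form a path connected group, which is transitive on the unit vectors orthogonal to these. Multiplying on the left by a path in this group that starts at $1$, we also obtain $u_t\xi_{n,t}=\delta_n$ at the right endpoint. This proves the claim.

Set $\psi_t:=\Ad u_t\circ\theta_t$. Since $e_{kl}=S^k(1-SS^*)S^{*l}$, we have
$$\|\theta_t(e_{kl})-S_t^k(1-S_tS_t^*)S_t^{*l}\|\to0,$$
and so $\psi_t(e_{kl})\to e_{kl}$ in norm. By \eqref{contr}, $\psi_t(x)\to x$ in norm for every $x\in\cK$. For $a\in D$ and $x\in\cK$, it follows that
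$$\lim_t\psi_t(a)x=\lim_t\psi_t(a)\psi_t(x)=\lim_t\psi_t(ax)=ax,$$
and likewise $x\psi_t(a)\to xa$.

Put $\psi_\infty(a):=a$ and identify $[0,\infty]$ with $[0,1]$. We have shown that $t\mapsto\psi_t(a)$ belongs to $M(I)$. The defects of $(\psi_t)$ belong to $I$. So does $t\mapsto\psi_t(x)$ for $x\in\cK$, since this function is norm continuous and, by Proposition \ref{lift}(2), has compact values. We obtain a unital $*$-homomorphism $D/\cK\to M(I)/I$. Its evaluation is $\Ad\dot u_t\circ\Phi_0$ at each $t<\infty$ and is the inclusion at $\infty$. Composing with $\tau$ finishes the proof.
\end{proof}

\section{Automorphisms that preserve the atomic masa}

A subalgebra of $\cQ$ \emph{has a commutative lift} if it is contained in $q(\mathcal A)$ for some commutative \cstar-algebra $\mathcal A\subseteq\cB(H)$. We begin by reducing to automorphisms that fix $\cD$ pointwise. The use of the group $\cT_0$ for this purpose is not new; compare \cite[Section 17.9]{Fbook}.

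\begin{lemma}\label{reduce}
Suppose that $\Phi\in\Aut(\cQ)$ and that $\Phi(p\cD)$ has a commutative lift for some nonzero projection $p\in\cD$. Then $\Phi$ is inner on $\cD$.
\end{lemma}

\begin{proof}
Choose a masa $\mathcal A$ of $\cB(H)$ with $\Phi(p\cD)\subseteq q(\mathcal A)$, and a projection $P\in\mathcal A$ that lifts $\Phi(p)$. By Fact \ref{masa}(1), $\Phi(p\cD)$ is maximal abelian in $\dot P\cQ\dot P$, so it equals $q(P\mathcal A)$. Every nonzero projection of $p\cD$ dominates an uncountable family of nonzero orthogonal projections. This would fail in a diffuse summand of $P\mathcal A$, on which $q$ is injective. Hence $P\mathcal A$ is atomic.

Let $V$ be an isometry taking the standard basis onto a subset of itself, with $q(VV^*)=p$. Let $W$ be an isometry taking the standard basis onto a basis of $PH$ that diagonalizes $P\mathcal A$. Applying Lemma \ref{corner} to $\dot V$ and $\dot W$, we may assume that $\Phi(\cD)=\cD$. Let $\varphi$ be the induced automorphism of $\mathcal P(\N)/\mathrm{Fin}$.

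Every element of $\cT$ is induced by a unitary of $\cQ$ that normalizes $\cD$. Conversely, if $\dot U$ is such a unitary, then
$$X\mapsto\{k:\langle U1_XU^*\delta_k,\delta_k\rangle>1/2\}$$
is a Borel lifting of the automorphism that it induces. That automorphism is trivial by Fact \ref{masa}(2). Since $\Phi$ permutes the normalizing unitaries, $\varphi$ normalizes $\cT$, and hence also its commutator subgroup $\cT_0$. By Fact \ref{masa}(3), after a further inner perturbation we may assume that $\varphi$ commutes with $\cT_0$.

Suppose that $\varphi$ is not the identity. Then there is an infinite set $X$ such that $\varphi[X]$ is disjoint from $[X]$. Choose a permutation $\gamma$ supported on $X$ and an infinite $Y\subseteq X$ with $\gamma Y\cap Y=\emptyset$. Then $\varphi[\gamma Y]=\gamma\varphi[Y]=\varphi[Y]$, contradicting injectivity. Thus $\varphi$ is the identity. As $\cD$ is generated by its projections, $\Phi$ fixes $\cD$ pointwise.
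\end{proof}

For a sequence $z$ and a finite set $J\subseteq\N$, put $\osc(z;J):=\max_{k,l\in J}|z_k-z_l|$. For a partition $E$, let $F_E\in\cB[E]$ be the operator whose $n$th block is the unitary Fourier matrix of size $|E_n|$. The next lemma is a spectral gap estimate in operator norm: among diagonal operators, commutation with this one element controls commutation with all of $\cB[E]$.

\begin{lemma}\label{gap}
For $z\in\ell^\infty$, the following are equivalent:
\begin{enumerate}
\item $z$ essentially commutes with $F_E$;
\item $\osc(z;E_n)\to0$;
\item $z$ essentially commutes with every element of $\cB[E]$.
\end{enumerate}
Consequently, $z$ essentially commutes with $\cF[E]$ if and only if $\osc(z;E_n\cup E_{n+1})\to0$.
\end{lemma}

\begin{proof}
Let $F$ be the Fourier matrix of size $d$, and let $z$ be a diagonal matrix whose diagonal entries have mean $m$. All entries of $F$ have modulus $d^{-1/2}$, so for each $l$,
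$$\|[z,F]\|^2\geq\|[z,F]\delta_l\|^2=\frac1d\sum_k|z_k-z_l|^2\geq|m-z_l|^2.$$
Applying this to each block proves that (1) implies (2). If (2) holds, then $z$ is a compact perturbation of a central element of $\cB[E]$, which gives (3). Clearly (3) implies (1). For the last assertion, apply the equivalence to $E^{\mathrm{ev}}$ and $E^{\mathrm{odd}}$.
\end{proof}

A \emph{partial permutation} is a partial isometry induced by a bijection between two subsets of the standard basis.

\begin{lemma}\label{twist}
Suppose that $\Phi\in\Aut(\cQ)$ fixes $\cD$ pointwise. For every partial permutation $V$, there is a diagonal unitary $w$ with $\Phi(\dot V)=q(wV)$.
\end{lemma}

\begin{proof}
Write $v=\dot V$. For $x\in\cD$ we have $v^*xv\in\cD$, so
$$\Phi(v)v^*x=\Phi(v)(v^*xv)v^*=\Phi(vv^*xv)v^*=x\Phi(v)v^*.$$
Since $\Phi$ fixes $v^*v$ and $vv^*$, the element $\Phi(v)v^*+1-vv^*$ is a unitary. It commutes with $\cD$, and any diagonal unitary lifting it is as required.
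\end{proof}

The following proposition is the main step. We repeat each block infinitely often and compare the original block with a distant copy. How far one must go depends on the operator under consideration, and Lemma \ref{gap} removes this dependence.

\begin{prop}\label{blocks}
Suppose that $\Phi\in\Aut(\cQ)$ fixes $\cD$ pointwise. For every partition $E$, $\Phi$ is implemented on $q(\cB[E])$ by a diagonal unitary.
\end{prop}

\begin{proof}
It suffices to show that some inner perturbation of $\Phi$ is inner on $q(\cB[E])$. Indeed, $\Phi$ is then inner on this algebra, and an implementing unitary commutes with $\cD$.

Use a bijection $\N\times\N\cong\N$ to regard $\Phi$ as an automorphism of the Calkin algebra of $H\otimes H$ that fixes the diagonal. By Lemma \ref{twist}, there are diagonal unitaries $w_k$ on $H$, with $w_0=1$, such that
$$\Phi(q(e_{k0}\otimes1))=q(e_{k0}\otimes w_k).$$
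Put $w:=\sum_ke_{kk}\otimes w_k$ and replace $\Phi$ by $\Ad\dot w^*\circ\Phi$. Now $\Phi$ fixes both the diagonal and $q(\cK\otimes1)$ pointwise.

For $g:\N\to\N$, define an isometry $V_g:H\to H\otimes H$ by
$$V_g\delta_k:=\delta_k\otimes\delta_{g(n)}\qquad(k\in E_n).$$
Then $V_g^*(b\otimes1)V_g=b$ for all $b\in\cB[E]$. Let $V_0$ correspond to the zero function. By Lemma \ref{corner},
$$\Phi_0(\dot x):=\dot V_0^*\Phi(q(V_0xV_0^*))\dot V_0$$
is an inner perturbation of the original automorphism. By Lemma \ref{twist}, for each $g$ there is a diagonal unitary $u_g$ on $H$ such that
$$\Phi(q(V_gV_0^*))=q(V_gu_g^*V_0^*).$$

Fix $b\in\cB[E]$, and let $X$ lift $\Phi(q(b\otimes1))$. Applying $\Phi$ to the identity $V_0bV_0^*=(V_gV_0^*)^*(b\otimes1)(V_gV_0^*)$, we get
\begin{equation}\label{copy}
\Phi_0(\dot b)=q(u_gV_g^*XV_gu_g^*)\qquad\text{for every }g.
\end{equation}
Let $P_n$ be the projection onto $\ell^2(E_n)$, and put $Y:=X-b\otimes1$. Since $\Phi$ fixes $q(P_n\otimes1)$ and $q(bP_n\otimes1)$, the operator $Y(P_n\otimes1)$ is compact. We may therefore choose $h_b:\N\to\N$ such that
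$$\|Y(P_n\otimes e_{mm})\|\leq2^{-n}\qquad\text{whenever }m\geq h_b(n).$$
If $g\geq h_b$ pointwise, then $YV_g=\sum_nYV_gP_n$ is a norm convergent sum of finite rank operators. Thus \eqref{copy} becomes
\begin{equation}\label{far}
\Phi_0(\dot b)=q(u_gbu_g^*)\qquad\text{for every }g\geq h_b.
\end{equation}

Let $h$ be the function $h_b$ for $b=F_E$. Given an arbitrary $b\in\cB[E]$, take $g:=\max(h,h_b)$. By \eqref{far}, both $u_g$ and $u_h$ implement $\Phi_0$ on $q(F_E)$. So the diagonal unitary $u_h^*u_g$ essentially commutes with $F_E$, and by Lemma \ref{gap} it essentially commutes with $b$. Hence
$$\Phi_0(\dot b)=q(u_gbu_g^*)=q(u_hbu_h^*).$$
Since $u_h$ does not depend on $b$, the proof is complete.
\end{proof}

The passage to block tridiagonal operators is a familiar gluing argument, as in \cite{F11}.

\begin{lemma}\label{glue}
Suppose that $\Phi\in\Aut(\cQ)$ fixes $\cD$ pointwise. For every partition $E$, $\Phi$ is implemented on $q(\cF[E])$ by a diagonal unitary.
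\end{lemma}

\begin{proof}
By Proposition \ref{blocks}, there are diagonal unitaries $u$ and $v$ that implement $\Phi$ on $q(\cB[E^{\mathrm{ev}}])$ and $q(\cB[E^{\mathrm{odd}}])$ respectively. Both algebras contain $q(\cB[E])$. By Lemma \ref{gap}, there are scalars $z_n$ of modulus one with $\|(v-z_nu)P_n\|\to0$, where $P_n$ is the projection onto $\ell^2(E_n)$. Define
$$\beta_0:=1,\qquad\alpha_n:=\beta_nz_{2n},\qquad\beta_{n+1}:=\alpha_n\overline{z_{2n+1}}.$$
Multiply $u$ by $\alpha_n$ on $E_{2n}\cup E_{2n+1}$, and multiply $v$ by $\beta_n$ on $E_{2n-1}\cup E_{2n}$. The new unitaries still implement $\Phi$ on their respective algebras, and their difference is compact. Either of them is as required.
\end{proof}

We now describe the group that appears in the classification. For a partition $E$, put
$$N_E:=\{f\in\R^\N:\osc(f;E_n\cup E_{n+1})\to0\}.$$
If $E\preceq E'$, then $N_{E'}\subseteq N_E$, so we may form the real vector space
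$$\cW:=\varprojlim_E\ \R^\N/N_E.$$
Its elements are represented by families $\mathbf f=(f_E)$ with $f_{E'}-f_E\in N_E$ whenever $E\preceq E'$. Let $\cW_0$ be the subspace represented by constant families.

For $\mathbf f\in\cW$, define
$$\Phi_{\mathbf f}(\dot x):=q(e^{if_E}xe^{-if_E})\qquad(x\in\cF[E]).$$
By Fact \ref{strat}, Lemma \ref{gap}, and directedness, this is a well-defined map on $\cQ$. It agrees with an inner automorphism on each finite set, so it is a $*$-homomorphism. Moreover, $\Phi_{\mathbf f}\Phi_{\mathbf g}=\Phi_{\mathbf f+\mathbf g}$, so it is an automorphism. This is the construction of \cite[Section 1]{F11} and \cite{CF}, written in terms of logarithms.

Call a real sequence $f$ \emph{slow} if $f(k+1)-f(k)\to0$, that is, if $f\in N_{E^0}$.

\begin{lemma}\label{log}
\
\begin{enumerate}
\item A diagonal unitary that essentially commutes with $\cF[E^0]$ has the form $e^{if}$ with $f$ slow.
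\item If $f$ is slow and $e^{if}$ essentially commutes with $\cF[E]$, then $f\in N_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{gap} shows that the ratios of consecutive entries tend to $1$. Take their principal arguments as the increments of $f$.

For (2), fix $0<\epsilon<1$. By Lemma \ref{gap}, for large $n$ the values of $f$ on $E_n\cup E_{n+1}$ lie within $\epsilon$ of a single coset of $2\pi\Z$. Consecutive values differ by less than $1$ when $n$ is large, so they all lie within $\epsilon$ of a single point of that coset.
\end{proof}

\begin{thm}\label{main}
For an automorphism $\Phi$ of $\cQ$, the following are equivalent:
\begin{enumerate}
\item $\Phi(p\cD)$ has a commutative lift for some nonzero projection $p\in\cD$;
\item $\Phi$ is inner on $\cD$;
\item $\Phi$ is an inner perturbation of $\Phi_{\mathbf f}$ for some $\mathbf f\in\cW$;
\item $\Phi$ is inner on $q(\cF[E])$ for every partition $E$.
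\end{enumerate}
Every such automorphism is inner on each separable subalgebra of $\cQ$, and therefore acts trivially on $\Ext(A)$ for every separable unital $A$. The map $\mathbf f\mapsto\Phi_{\mathbf f}$ induces an isomorphism from $\cW/\cW_0$ onto the image of these automorphisms in $\Out(\cQ)$.
\end{thm}

\begin{proof}
That (1) implies (2) is Lemma \ref{reduce}.

Assume (2). After an inner perturbation, $\Phi$ fixes $\cD$ pointwise. By Lemma \ref{glue}, after a further perturbation it fixes $q(\cF[E^0])$ pointwise. For each $E$, Lemma \ref{glue} gives a diagonal unitary $u_E$ implementing $\Phi$ on $q(\cF[E])$. This space contains $q(\cF[E^0])$, so Lemma \ref{log}(1) gives $u_E=e^{if_E}$ with $f_E$ slow. If $E\preceq E'$, then $u_E^*u_{E'}$ essentially commutes with $\cF[E]$, and so $f_{E'}-f_E\in N_E$ by Lemma \ref{log}(2). Thus $\mathbf f:=(f_E)$ belongs to $\cW$ and $\Phi=\Phi_{\mathbf f}$. This proves (3).

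It is immediate that (3) implies (4). If (4) holds, then $\Phi(\cD)=u\cD u^*$ for a unitary $u\in\cQ$. As $\dot S$ normalizes $\cD$, we may multiply $u$ on the right by a power of $\dot S$ and assume that it has index zero. It then lifts to a unitary $U$, and $U\ell^\infty U^*$ is a commutative lift of $\Phi(\cD)$. So (1) holds with $p=1$.

The assertion about separable subalgebras follows from (4) and Fact \ref{strat}.

It remains to identify the kernel of the homomorphism $\cW\to\Out(\cQ)$, which clearly contains $\cW_0$. Suppose that $\Phi_{\mathbf f}$ is inner. Subtracting a constant family, we may assume that $f_{E^0}=0$, so that every $f_E$ is slow. A unitary implementing $\Phi_{\mathbf f}$ commutes with $q(\cF[E^0])\supseteq\cD$. By Fact \ref{masa}(1) and Lemma \ref{log}(1), it lifts to $e^{ig}$ with $g$ slow. For each $E$, the unitary $e^{i(f_E-g)}$ essentially commutes with $\cF[E]$, so $f_E-g\in N_E$ by Lemma \ref{log}(2). Hence $\mathbf f\in\cW_0$.
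\end{proof}

\begin{cor}
The image in $\Out(\cQ)$ of the group $\{\Phi:\Phi(\cD)=\cD\}$ is isomorphic to the real vector space $\cW/\cW_0$. In particular, the commutator of any two automorphisms preserving $\cD$ is inner, and an automorphism preserving $\cD$ is inner as soon as one of its positive powers is.
\end{cor}

\begin{cor}
Let $\Phi$ and $\Psi$ be arbitrary automorphisms of $\cQ$. If the masas $\Phi(\cD)$ and $\Psi(\cD)$ are unitarily conjugate in $\cQ$, then $\Phi$ and $\Psi$ induce the same map on $\Ext(A)$ for every separable unital $A$.
\end{cor}

\begin{proof}
An inner perturbation of $\Psi^{-1}\Phi$ preserves $\cD$, so Theorem \ref{main} applies to it.
\end{proof}

\begin{rmk}
The conclusion of Theorem \ref{main} cannot be strengthened in ZFC to say that $\Phi$ is inner. Under the Continuum Hypothesis, the construction in \cite[Section 1]{F11} gives outer automorphisms that fix $\cD$ pointwise.
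\end{rmk}

\begin{rmk}
Theorem \ref{homotopy} does not answer Higson's question, because homotopy is strictly coarser than equivalence. For instance, Kirchberg \cite{Ki} constructed non-invertible extensions of unitized cones, which are contractible. Our results do restrict any counterexample. It would have to move an extension within its homotopy class, and it would have to carry every nonzero corner of the atomic masa to an algebra with no commutative lift. We do not know whether such an automorphism can exist.
\end{rmk}

\end{document}
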